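\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{High order, variable-step artificial compression methods and the accuracy barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Artificial compression (AC) methods compute incompressible flow without a pressure solve. Their grad-div coefficient stays bounded only if $\eps$ is at least comparable to the timestep $k$, and the usual law $\eps p_t+\nabla\cdot u=0$ is then first order accurate. We prove that this barrier holds for every linear pressure law that is an ordinary differential equation in time and is stable on all periodic boxes. We then pass the barrier on bounded domains with the law
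\[
\eps\,(p_t-\pi^{(1)})+\delta\sqrt{\eps}\,(p-\pi^{(0)})+\nabla\cdot u=0,
\]
where $\pi^{(0)},\pi^{(1)}$ come from a pointwise time filter of $p$. This gives AC methods of arbitrarily high order $m$ with $\eps=k$. For the $2d$ and $3d$ Navier-Stokes equations with no-slip walls, we prove unconditional long time stability, velocity errors of order $m$, and convergence to Leray-Hopf solutions. No condition is placed on step ratios, and $\eps$ may vary. On graded grids the full order is retained without pressure data or nonlocal compatibility conditions. The methods store $2m+1$ pressure fields, and we show that $2m-1$ are necessary.
\end{abstract}

\section{Introduction}

An artificial compression (AC) method advances an incompressible flow without solving a saddle point problem or a pressure Poisson problem. Its weakness is time accuracy. This paper identifies the obstruction to higher accuracy and removes it. Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded Lipschitz domain. The Navier-Stokes equations (NSE) are
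\begin{equation}\label{NS}
u_t+(u\cdot\nabla)u+\nabla p-\nu\Delta u=f,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}

The classical AC method replaces the constraint by $\eps p_t+\nabla\cdot u=0$. A backward Euler step of length $k$ gives
\[
p_n=p_{n-1}-\gamma\nabla\cdot u_n,\qquad \gamma=k/\eps ,
\]
so the pressure can be eliminated at the cost of a term $-\gamma\nabla\nabla\cdot u_n$. On a mesh of width $h$ the velocity system has condition number $O(1+k(\nu+\gamma)h^{-2})$, against $O(h^{-2})$ for a Poisson problem. The modelling error is $O(\eps)$. Order $m$ therefore seems to require $\gamma=k^{1-m}$, which destroys the advantage. The obvious repair $\eps p_{tt}+\nabla\cdot u=0$ is unstable.

Chen, Layton and McLaughlin \cite{CLM} describe this difficulty, recall Shen's suggestion that AC methods face an accuracy barrier (see \cite{S93,S96}), and turn to adaptivity. They obtain a stable first order method with variable $\eps$ and $k$. They also prove that its continuum model converges to a weak solution when $\eps_t,\eps_{tt}=o(\eps)$. The question behind their work is the following.

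\smallskip
\emph{Can an AC method have high order, arbitrary timesteps, unconditional nonlinear stability and a bounded grad-div coefficient at the same time?}
\smallskip

Section \ref{sec:barrier} shows that the suspected barrier exists. Consider pressure laws $a(\partial_t)p+b(\partial_t)\nabla\cdot u=0$ with bounded grad-div coefficient. If such a law is stable on periodic boxes of every size, it is at most first order accurate. If it is stable only on boxes of bounded size and carries $N$ pressure fields, its order is at most $(N+1)/2$ (Theorem \ref{thm:barrier}).

A high order law must therefore have memory, and its stability must use the size of the domain. We propose
\begin{equation}\label{model}
\begin{cases}
u_t+(u\cdot\nabla)u+\frac12(\nabla\cdot u)u+\nabla p-\nu\Delta u=f,\\[2pt]
\eps\,(p_t-\pi^{(1)})+\sigma\,(p-\pi^{(0)})+\nabla\cdot u=0,\\[2pt]
\pi^{(j)}_t=\pi^{(j+1)}+\binom{M}{j+1}\tau^{-j-1}(p-\pi^{(0)}),\qquad 0\le j<M,
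\end{cases}
\end{equation}
where $M\ge2$, $\pi^{(M)}=0$, and
\begin{equation}\label{scales}
\tau=\sqrt\eps/\delta,\qquad \sigma=\delta\sqrt\eps .
\end{equation}
The field $\pi^{(j)}$ tracks $\partial_t^jp$. The constant $\delta$ is small and fixed, so the memory time $\tau$ is a large multiple of the time that artificial sound takes to cross $\Omega$.

We discretize \eqref{model} by the $s$-stage Radau IIA method, with step $k_n$ and parameter $\eps_n$. Units are chosen so that $\nu\le1$ and $k_n\le1$. We require only that
\begin{equation}\label{adm}
k_n\le\sqrt{\eps_n}\le1,\qquad |\sqrt{\eps_{n+1}}-\sqrt{\eps_n}|\le\delta^2k_n .
\end{equation}
This restricts the choice of $\eps_n$ and not the grid. On any grid, both
\begin{equation}\label{choices}
\eps_n=\max_j k_j\qquad\text{and}\qquad \sqrt{\eps_n}=\max_j\big(\sqrt{k_j}-\delta^2|t_{n-1}-t_{j-1}|\big)
\end{equation}
satisfy \eqref{adm} and $\eps_n\ge k_n$. The second choice follows the local timestep. Condition \eqref{adm} allows $|\eps_t|/\eps$ to be of size $\eps^{-1/2}$.

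Put $m=\min\{s+1,2s-1\}$ and take $M\ge2m$. There is $\delta_0>0$, depending only on $s$, $M$, $\Omega$ and the inf-sup constant, such that the method has the following properties for $0<\delta\le\delta_0$.

\begin{enumerate}
\item[(1)] \emph{Cost.} A step is one solve for the velocity stages, with grad-div coefficient $O(k_n/\eps_n)$, followed by an algebraic pressure update (Section \ref{sec:method}).
\item[(2)] \emph{Stability.} For Stokes flow the method is stable uniformly in time, viscosity and grid (Theorem \ref{thm:stokes}). With a cap on the size of the filter variables, it is unconditionally long time stable for the NSE (Theorem \ref{thm:energy}).
\item[(3)] \emph{Accuracy.} For smooth solutions of the NSE the velocity error is $O(k^m)$ on every grid, where $\eps=k=\max k_n$. The cap is never active for small $k$ (Theorem \ref{thm:error}, Corollary \ref{cor:any}). On graded grids, order $m$ persists with zero initial pressure and with the usual loss of regularity at $t=0$ (Corollary \ref{cor:graded}).
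\item[(4)] \emph{Weak solutions.} For finite energy data and arbitrary grids, the approximations converge, along a subsequence, to a Leray-Hopf solution (Theorem \ref{thm:weak}).
\end{enumerate}

Thus the answer to the question is yes. To our knowledge, no AC method of order above one with bounded grad-div coefficient was previously proved nonlinearly stable and convergent at its order for the NSE, even with constant steps.

\subsection{Related work}

AC methods go back to Chorin \cite{Chorin} and Temam; see \cite{Temam} for convergence to weak solutions and \cite{Prohl} for error analysis. Layton and McLaughlin \cite{LM} continued \cite{CLM} by adapting $\eps$ and $k$ independently, as we also do. Their continuity equations remain first order in $\eps$.

The closest work is that of Guermond and Minev \cite{GM15,GM17,GM19}. They reach any formal order with $\eps=O(k)$ through a cascade of AC problems, each with its own velocity. Their schemes are reported to be unconditionally stable for the Stokes equations. For the NSE, the variable-step scheme of \cite{GM19} is conditionally stable, and its order is demonstrated numerically. A cascade has several velocity fields, so Theorem \ref{thm:barrier} does not apply to it. Ohwada and Asinari \cite{OA} damp sound by a zeroth order pressure term and raise the order by extrapolation in the Mach number. Huang and Shen \cite{HS} prove error estimates for higher order consistent splitting schemes, which use constant steps and pressure Poisson solves.

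Several of our tools come from control theory. The last line of \eqref{model} is a high-gain observer, and saturating such observers is a standard device \cite{KP}. The conformal map in Section \ref{sec:barrier} is the one used in gain margin problems \cite{KT}.

\subsection{Analytical difficulties of higher order}

The usual energy argument for AC methods does not see the size of the domain. By Theorem \ref{thm:barrier}, it cannot prove linear stability of a higher order law. Indeed, the filter in \eqref{model} feeds energy into the flow at low frequencies.

At those frequencies, however, the pressure is determined by the momentum equation. We exploit this through a cross term, of the kind used in hypocoercivity, built from a right inverse of the divergence. To control its derivative at the scale $\tau\sim\sqrt\eps$, we need half a time derivative of the velocity. We obtain it by testing the momentum equation with the high-pass filtered velocity. The result is a quadratic Lyapunov functional (Proposition \ref{prop:lyap}). Every term in it that depends on $\eps$ is dissipated at rate $1/\tau$, and this pays for rapid changes of $\eps$.

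\section{The accuracy barrier for AC methods}\label{sec:barrier}

Consider the Stokes equations on a periodic box with a general pressure law,
\begin{equation}\label{law}
u_t-\nu\Delta u+\nabla p=f,\qquad a(\partial_t)p+b(\partial_t)\nabla\cdot u=0 .
\end{equation}
Here $a\ne0$ and $b$ are real polynomials with $\deg b\le\deg a=N$. They may depend on $k$ and $\nu$ in any way. The law is a system of $N$ ordinary differential equations at each point, so it carries $N$ pressure fields.

Let $Z=b/a$. A backward Euler step gives $p_n=-Z(1/k)\nabla\cdot u_n+{}$known terms. Hence the grad-div coefficient is $\gamma=|Z(1/k)|$, which we assume finite. The exponents of the gradient modes with wave vector $\xi$ are the roots of
\[
\chi_\mu(\lambda)=(\lambda+\nu\mu)a(\lambda)+\mu b(\lambda),\qquad \mu=|\xi|^2 .
\]
Call the law \emph{stable at $\mu$} if $\chi_\mu$ has no root with positive real part. Stability on all boxes means stability at all $\mu>0$. Stability on all boxes with sides at most $2\pi$ means stability at all $\mu\ge1$.

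To measure accuracy, take $f=e^{\lambda t}\nabla\cos x_1$. The incompressible velocity is zero, whereas \eqref{law} produces $u=f/(\lambda+\nu+Z(\lambda))$. Set
\[
\mathrm{err}=\max_{1\le\lambda\le2}|\lambda+\nu+Z(\lambda)|^{-1}=\max_{[1,2]}|a/\chi_1| .
\]

\begin{theorem}\label{thm:barrier}
Let $0<k\le1$ and $\gamma_*=k+\nu+\gamma$.
\begin{enumerate}
\item[(1)] If \eqref{law} is stable at all $\mu>0$, then $\mathrm{err}\ge k/\gamma_*$, whatever $N$ is.
\item[(2)] If \eqref{law} is stable at all $\mu\ge1$ and $16\pi^2k\gamma_*\le1$, then
\[
\mathrm{err}\ge c_N\,(k/\gamma_*)^{(N+1)/2},
\]
where $c_N>0$ depends only on $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L(\lambda)=(\nu+Z(\lambda))/\lambda$. Then $\chi_\mu=\lambda a(1+\mu L)$ and $|L(1/k)|\le k(\nu+\gamma)$. If $L\equiv0$, then $\mathrm{err}=1$ and there is nothing to prove. Otherwise $L$ is nonconstant, because it vanishes at infinity. It is therefore an open map from $\{\operatorname{Re}\lambda>0\}$ to the Riemann sphere.

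(1) By stability $L$ omits $(-\infty,0)$, and hence also $0$ and $\infty$. Thus $\sqrt L$ is holomorphic with positive real part, and it is real on the positive axis. Harnack's inequality in the half plane gives $\sqrt{L(1)}\le k^{-1}\sqrt{L(1/k)}$. So $L(1)\le(\nu+\gamma)/k$ and $\mathrm{err}\ge(1+L(1))^{-1}\ge k/\gamma_*$.

(2) Now $L$ omits $[-1,0]$. The function $J(\phi)=(1-\phi)^2/(4\phi)$ maps the unit disc conformally onto the complement of $[-1,0]$ in the sphere. Let $\phi=J^{-1}\circ L$ and $G=-\log|\phi|\ge0$. Then
\[
\sinh^2(G/2)\le|L|\le\cosh^2(G/2),
\]
and this persists on the imaginary axis. In particular $G(1/k)\le2\sqrt{k\gamma_*}$. Put $W=4\pi\sqrt{\gamma_*/k}$, so that $2\le W\le1/k$. The Poisson inequality for the bounded holomorphic function $\phi$ gives
\[
2\sqrt{k\gamma_*}\ \ge\ \frac1\pi\int_{\mathbb R}\frac{k\,G(iy)}{1+k^2y^2}\,dy\ \ge\ \frac k{2\pi}\int_{-W}^WG(iy)\,dy .
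\]
The last integral is therefore at most $W$. Hence $E=\{0<|y|\le W: G(iy)\le1\}$ has measure at least $W$. On $iE$ we have $|L|\le2$, and so $|\chi_1|\le3W|a|$.

By the Remez inequality \cite[Section 5.1]{BE}, the maximum on the unit disc of a polynomial of degree at most $N+1$ is bounded by $C_N$ times its supremum on any subset of $[-1,1]$ of measure at least $1$. Scaling, and then using equivalence of norms on polynomials of degree at most $N$, we get
\[
\max_{|\lambda|\le W}|\chi_1|\le C_NW\max_{|\lambda|\le W}|a|\le C_NW^{N+1}\max_{[1,2]}|a|\le C_NW^{N+1}\,\mathrm{err}\,\max_{[1,2]}|\chi_1| .
\]
Since $\chi_1\not\equiv0$ and $W\ge2$, the claim follows.
\end{proof}

So for bounded $\gamma$, order $m$ requires $N\ge2m-1$. For constant $\eps$, the law in \eqref{model} has $N=M+1$ and
\[
Z(\lambda)=\frac{(1+\tau\lambda)^M}{\sigma\,(\tau\lambda+M+1)(\tau\lambda)^M}.
\]
With $\eps=k\to0$ this gives $\gamma\to1$ and $\mathrm{err}=O(k^{N/2})$. For small $\delta$ the law is stable at all $\mu\ge1$: the computation in Proposition \ref{prop:lyap} applies to each Fourier mode, with $\partial_t$ in place of the discrete derivative. The exponent in part (2) is thus sharp to within $1/2$.

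\section{Stability of the high order, variable-$\eps$ method}\label{sec:stab}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\|\cdot\|_{-1}$ for the norm dual to $\|\nabla\cdot\|$. Let $X\subset H^1_0(\Omega)^d$ and $Q\subset L^2_0(\Omega)$ be closed subspaces. Let $Dv$ be the $L^2$ projection of $\nabla\cdot v$ onto $Q$. We assume the inf-sup condition in the following form: there is a linear map $R:Q\to X$ with
\[
DRq=q,\qquad \|\nabla Rq\|\le\beta^{-1}\|q\| .
\]
This covers the full spaces and all stable finite element pairs \cite{GR}. The trilinear form $b^*(u,v,w)=((u\cdot\nabla)v+\frac12(\nabla\cdot u)v,w)$ satisfies
\begin{equation}\label{tri}
b^*(u,v,v)=0,\qquad |b^*(u,v,w)|\le C\|\nabla u\|\|\nabla v\|\|w\|^{1/2}\|\nabla w\|^{1/2}.
\end{equation}

Condition \eqref{adm} is assumed from now on, and $f$ is continuous in time with values in $H^{-1}$. In this section $C$ depends only on $s,M,\Omega,\beta$. In particular it does not depend on $\delta$ or $\nu$. We fix $\delta_0$ by finitely many requirements that $C\sqrt{\delta_0}$ be small. By \eqref{scales} and \eqref{adm},
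\begin{equation}\label{rel}
\sigma\tau=\eps,\quad \sigma/\tau=\delta^2,\quad \sigma\le\delta,\quad k_n\le\delta\tau_n,\quad |\tau_{n+1}-\tau_n|\le\delta k_n .
\end{equation}
After the last step of a finite grid we put $\eps_{n+1}=\eps_n$.

\subsection{The method}\label{sec:method}

Let $A$, $\omega_i>0$ and $c_i$ be the matrix, weights and nodes of the $s$-stage Radau IIA method. We use the following facts \cite[Sections IV.5, IV.12, IV.14]{HW}.
\begin{itemize}
\item It is a collocation method with $c_s=1$ and $A_{sj}=\omega_j$. Its quadrature rule is exact to degree $2s-2$.
\item It is algebraically stable: $(\omega_iA_{ij}+\omega_jA_{ji}-\omega_i\omega_j)$ is positive semidefinite.
\item There are $d_i>0$ such that $\operatorname{diag}(d_i)A^{-1}$ has positive definite symmetric part.
\end{itemize}

Let $I_n=(t_{n-1},t_n]$ have length $k_n$, and let $t_{n,i}=t_{n-1}+c_ik_n$. On $I_n$, a \emph{stage function} $x$ has an incoming value $x_{n-1}$ and stage values $x_{n,i}$. Its outgoing value is $x_n=x_{n,s}$. Its discrete derivative $\partial x$ is defined by
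\begin{equation}\label{RK}
x_{n,i}=x_{n-1}+k_n\sum_jA_{ij}(\partial x)_{n,j}.
\end{equation}
We split $I_n$ into intervals of lengths $\omega_ik_n$ and regard $x$ and $\partial x$ as piecewise constant. Continuous functions of time, such as $f$, are sampled at the $t_{n,i}$ when they occur together with stage functions. Then $\int_{I_n}$ is the Radau rule, and
\begin{equation}\label{last}
\int_{I_n}\partial x=x_n-x_{n-1},\qquad k_n\|x_n\|^2\le C\int_{I_n}\|x\|^2 .
\end{equation}
On $I_n$ we abbreviate $\eps_n,\sigma_n,\tau_n$ to $\eps,\sigma,\tau$.

It is convenient to scale the filter variables. For $0\le j<M$ put
\[
z^{(j)}=\tau^j\pi^{(j)},\qquad \kappa_j=\binom M{j+1},\qquad (Kz)^{(j)}=\kappa_jz^{(0)}-z^{(j+1)},
\]
with $z^{(M)}=0$. The matrix $-K$ is a companion matrix with characteristic polynomial $(\lambda+1)^M$. Starting from $U_0\in L^2$ and $P_0,\pi_0^{(j)}\in Q$, step $n$ is as follows.

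\smallskip
\emph{Cap.} Choose $k_n,\eps_n$ and form $z_{n-1}=(\tau_n^j\pi^{(j)}_{n-1})_j$. If $\|z_{n-1}\|>\eps_n^{-1/8}$, multiply $\pi_{n-1}$ and $z_{n-1}$ by $\eps_n^{-1/8}/\|z_{n-1}\|$.

\emph{Solve.} Find stage values $U\in X$, $P\in Q$, $z\in Q^M$ such that, for all $\varphi\in X$,
\begin{equation}\label{scheme}
\begin{aligned}
(\partial U,\varphi)+b^*(U,U,\varphi)+\nu(\nabla U,\nabla\varphi)-(P,D\varphi)&=\langle f,\varphi\rangle,\\
\eps\,\partial P+\sigma P+DU&=\sigma(z^{(0)}+z^{(1)}),\\
\tau\,\partial z+Kz&=\kappa P .
\end{aligned}
\end{equation}
Then pass $U_n$, $P_n$ and $\pi_n^{(j)}=\tau_n^{-j}z^{(j)}_{n,s}$ to the next step.
\smallskip

Without the cap, this is exactly the Radau IIA discretization of \eqref{model}. We call that version \emph{uncapped}.

Inserted in \eqref{RK}, the last two lines of \eqref{scheme} form $s(M+1)$ equations for the stages of $(P,z)$. Their matrix has scalar entries and equals $I+O(k_n/\tau)=I+O(\delta)$. Consequently
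\[
P_{n,i}=\text{known terms}-\sum_j\Gamma_{ij}DU_{n,j},\qquad \Gamma=\frac{k_n}{\eps_n}\big(A+O(\delta)\big).
\]
The first line becomes a system for the velocity alone, with grad-div matrix $\Gamma$. This matrix is bounded when $\eps_n\ge k_n$.

Two elementary lemmas will be used throughout.

\begin{lemma}\label{lem:RK}
Let $\mathfrak a$ be a symmetric nonnegative bilinear form, and write $\mathfrak a(x)=\mathfrak a(x,x)$. Suppose that $\mathfrak a(\partial x,x)+\cD\le\cG$ on $I_n$, with $\cD\ge0$. Then
\begin{align}
\tfrac12\mathfrak a(x_n)+\int_{I_n}\cD&\le\tfrac12\mathfrak a(x_{n-1})+\int_{I_n}\cG,\label{RK1}\\
\max_{I_n}\mathfrak a(x)+\int_{I_n}\cD&\le C\Big(\mathfrak a(x_{n-1})+\int_{I_n}|\cG|\Big).\label{RK2}
\end{align}
\end{lemma}

\begin{proof}
Algebraic stability gives $\mathfrak a(x_n)-\mathfrak a(x_{n-1})\le2\int_{I_n}\mathfrak a(\partial x,x)$, and \eqref{RK1} follows. For \eqref{RK2}, multiply the inequality at stage $i$ by $k_nd_i$ and sum. With $\xi_i=x_{n,i}-x_{n-1}$, the first term becomes
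\[
\sum_id_i\,\mathfrak a\big((A^{-1}\xi)_i,\xi_i+x_{n-1}\big)\ge C^{-1}\sum_i\mathfrak a(\xi_i)-C\mathfrak a(x_{n-1}),
\]
which proves the claim.
\end{proof}

\begin{lemma}\label{lem:filter}
If $\tau\partial x+Kx=g$ or $\tau\partial x+x=g$ on $I_n$, then in any Hilbert norm
\[
\max_{I_n}\|x\|^2\le8\|x_{n-1}\|^2+Ck_n\tau^{-2}\int_{I_n}\|g\|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{RK} and \eqref{rel}, $\max\|x\|\le\|x_{n-1}\|+C\delta\max\|x\|+C\tau^{-1}\int_{I_n}\|g\|$. Take $C\delta\le\frac12$ and square.
\end{proof}

\subsection{Nonlinear energy estimates}

Let $E_n=\frac12\|U_n\|^2+\frac12\eps_{n+1}\|P_n\|^2$.

\begin{theorem}\label{thm:energy}
Every step, capped or not, has a solution. Every solution of the capped method satisfies
\begin{equation}\label{energy}
E_n+\int_{I_n}\Big(\nu\|\nabla U\|^2+\frac\sigma2\|P\|^2\Big)\le E_{n-1}+\int_{I_n}\langle f,U\rangle+k_n\eps_n^{1/4}.
\end{equation}
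Moreover,
\begin{align}
\max_{I_n}\|U\|^2&\le C\Big(E_{n-1}+\nu^{-1}\int_{I_n}\|f\|_{-1}^2+k_n\eps_n^{1/4}\Big),\label{stagebound}\\
\sup_nE_n&\le\max\Big\{E_0,\ \frac C{\delta\nu}\Big(\nu^{-1}\sup_t\|f\|_{-1}^2+\sup_n\eps_n^{1/4}\Big)\Big\}.\label{longtime}
\end{align}
\end{theorem}

\begin{proof}
Test the first two equations of \eqref{scheme} with $U$ and $P$, and add. Young's inequality gives
\begin{equation}\label{basic}
(\partial U,U)+\eps(\partial P,P)+\nu\|\nabla U\|^2+\tfrac34\sigma\|P\|^2\le\langle f,U\rangle+2\sigma\|z\|^2 .
\end{equation}
By Lemma \ref{lem:filter} and \eqref{rel},
\begin{equation}\label{zbound}
\int_{I_n}\sigma\|z\|^2\le8k_n\sigma\|z_{n-1}\|^2+C\delta^2\int_{I_n}\sigma\|P\|^2 .
\end{equation}
The cap ensures that $\sigma\|z_{n-1}\|^2\le\delta\eps_n^{1/4}$. By \eqref{adm} we have $|\eps_{n+1}-\eps_n|\le3\delta k_n\sigma_n$. So \eqref{last} gives
\[
|\eps_{n+1}-\eps_n|\,\|P_n\|^2\le C\delta\int_{I_n}\sigma\|P\|^2 .
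\]
For small $\delta$, \eqref{RK1} now yields \eqref{energy}, and \eqref{RK2} yields \eqref{stagebound}.

By \eqref{last}, Poincar\'e's inequality and $\sigma_n\ge\delta\eps_{n+1}/4$,
\[
\frac12\int_{I_n}\big(\nu\|\nabla U\|^2+\sigma\|P\|^2\big)\ge C^{-1}\delta\nu k_nE_n .
\]
Hence $(1+C^{-1}\delta\nu k_n)E_n\le E_{n-1}+k_n(\nu^{-1}\sup\|f\|^2_{-1}+\eps_n^{1/4})$. Induction gives \eqref{longtime}.

For existence, regard $P$ and $z$ as continuous affine functions of $U\in X^s$. Pair the momentum residual at stage $i$ with $k_nd_iU_{n,i}$ and sum. The calculations for \eqref{basic}, \eqref{zbound} and \eqref{RK2} bound the result below by $C^{-1}\nu\int_{I_n}\|\nabla U\|^2$ minus a quantity independent of $U$. Brouwer's theorem therefore gives uniformly bounded Galerkin solutions. They converge weakly along a subsequence, and the compact embedding $H^1_0\subset L^4$ lets us pass to the limit in $b^*$.
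\end{proof}

\begin{remark}[Conditioning]\label{rem:cond}
Suppose $X$ satisfies an inverse inequality with mesh width $h$. Written in the form \eqref{RK}, the Stokes part of the velocity system has $L^2$ norm
\[
O\big(1+(\nu k_n+k_n^2/\eps_n)h^{-2}\big).
\]
Its inverse is bounded, by \eqref{basic}, \eqref{zbound} and \eqref{RK2} with zero incoming values. The condition number is therefore $O(1+kh^{-2})$ whenever $k_n\le k$ and $k_n^2/\eps_n\le k$. This is the same bound as for the classical first order method.
\end{remark}

\subsection{A Lyapunov functional for the acoustic part}

The cap bounds the energy, but it gives no control of perturbations. For that we study the linear system
\begin{equation}\label{lin}
\begin{aligned}
(\partial e,\varphi)+\nu(\nabla e,\nabla\varphi)-(q,D\varphi)&=\langle F,\varphi\rangle\qquad(\varphi\in X),\\
\eps\,\partial q+\sigma q+De&=\sigma\ell,\qquad \ell:=z^{(0)}+z^{(1)}+g^{(0)},\\
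\tau\,\partial z+Kz&=\kappa q+g ,
\end{aligned}
\end{equation}
with sources $F\in X'$ and $g\in Q^M$. The quantities $e$, $q$ and $\tau^{-j}z^{(j)}$ are passed unchanged from one step to the next.

For the analysis only, define $v$, $w$ and $y$ by
\begin{equation}\label{aux}
\tau\partial v+v=e,\quad v_0=0,\qquad w=e-v,\qquad y=q+\sigma^{-1}Dv .
\end{equation}
The stages of $v$ lie in $X$. The second line of \eqref{lin} gives
\begin{equation}\label{yeq}
\tau\partial y+y=\tau\partial q+q+\sigma^{-1}De=\ell .
\end{equation}
All eigenvalues of $K$ equal $1$. Hence there is a symmetric positive definite matrix $S$ with $SK+K^TS=42I$. Put $\zeta=\kappa^TSz\in Q$ and $\Phi=e+w-\sigma R\zeta$, and define
\begin{align*}
\cE&=\tfrac12\|e\|^2+\tfrac12\|w\|^2+\tfrac{\nu\tau}2\|\nabla v\|^2+\eps\|q\|^2+\tfrac\eps2\|y\|^2+\tfrac\eps2(z,Sz)-\sigma(w,R\zeta),\\
\cF&=\|w\|^2+\nu\tau\|\nabla v\|^2+\eps\big(\|q\|^2+\|y\|^2+\|z\|^2\big),\\
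\cD&=\nu\|\nabla e\|^2+\nu\|\nabla w\|^2+\tau^{-1}\|w\|^2+\sigma\big(\|q\|^2+\|y\|^2+\|z\|^2\big).
\end{align*}
The cross term in $\cE$ is at most $C\delta\|w\|\sqrt\eps\|z\|$ in absolute value. So for small $\delta$,
\begin{equation}\label{equiv}
\begin{gathered}
C^{-1}\cE\le\|e\|^2+\cF\le C\cE,\qquad \cF\le2\tau\cD,\\
\|\Phi\|^2\le C\cE,\qquad \nu\|\nabla\Phi\|^2\le C\cD .
\end{gathered}
\end{equation}
On $I_n$, write $\cE=\frac12\mathfrak a(x)$ with $x=(e,v,q,z)$. Let $\cE_n^-$ and $\cE_n$ be the values of $\cE$ at $t_n$, computed with the parameters of steps $n$ and $n+1$ respectively.

\begin{proposition}\label{prop:lyap}
Solutions of \eqref{lin} satisfy
\begin{gather}
\mathfrak a(\partial x,x)+\tfrac15\cD\le\langle F,\Phi\rangle+C\sigma\|g\|^2\quad\text{on }I_n,\label{lyap}\\
\cE_n\le\cE_n^-+\tfrac1{20}\int_{I_n}\cD .\label{jump}
\end{gather}
\end{proposition}

\begin{proof}
Testing the first two equations with $e$ and $q$ gives
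\begin{equation}\label{id1}
(\partial e,e)+\eps(\partial q,q)+\nu\|\nabla e\|^2+\sigma\|q\|^2=\sigma(\ell,q)+\langle F,e\rangle .
\end{equation}
Next take $\varphi=w$. We have $e=v+w$ and $w=\tau\partial v$. Also
\[
-Dw=Dv-De=\sigma(y-q)+\eps\partial q+\sigma q-\sigma\ell=\eps\partial q+\sigma y-\sigma\ell .
\]
Therefore
\begin{equation}\label{id2}
\begin{split}
&(\partial w,w)+\nu\tau(\nabla\partial v,\nabla v)+\eps(\partial q,q)\\
&\qquad+\tau^{-1}\|w\|^2+\nu\|\nabla w\|^2+\sigma(y,q)=\sigma(\ell,q)+\langle F,w\rangle .
\end{split}
\end{equation}
Testing \eqref{yeq} with $\sigma y$ gives
\begin{equation}\label{id3}
\eps(\partial y,y)+\sigma\|y\|^2=\sigma(\ell,y).
\end{equation}
In the sum of these three identities, move the terms containing $\ell$ to the left. The factor multiplying $\sigma$ is then
\begin{equation}\label{sum3}
\begin{split}
\|q\|^2+\|y\|^2+(y,q)-(\ell,2q+y)&\ge\tfrac14\big(\|q\|^2+\|y\|^2\big)-5\|\ell\|^2\\
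&\ge\tfrac14\big(\|q\|^2+\|y\|^2\big)-20\|z\|^2-10\|g\|^2 .
\end{split}
\end{equation}

It remains to recover the loss $20\sigma\|z\|^2$. Testing the filter equation with $\sigma Sz$ gives
\[
\eps(\partial z,Sz)+21\sigma\|z\|^2=\sigma(q,\zeta)+\sigma(g,Sz).
\]
The momentum equation with $\varphi=R\zeta$ gives
\[
(q,\zeta)=(\partial w+\tau^{-1}w,R\zeta)+\nu(\nabla e,\nabla R\zeta)-\langle F,R\zeta\rangle .
\]
Combine these and subtract $\sigma(w,R\partial\zeta)$ from both sides:
\begin{equation}\label{id4}
\begin{split}
&\eps(\partial z,Sz)-\sigma(\partial w,R\zeta)-\sigma(w,R\partial\zeta)+21\sigma\|z\|^2\\
&\quad=\delta^2\big(w,R(\zeta-\tau\partial\zeta)\big)+\sigma\nu(\nabla e,\nabla R\zeta)+\sigma(g,Sz)-\sigma\langle F,R\zeta\rangle .
\end{split}
\end{equation}
By the filter equation, $\|\zeta-\tau\partial\zeta\|\le C(\|z\|+\|q\|+\|g\|)$. Since $\delta^2=\delta\sqrt{\sigma/\tau}$, the first term on the right is at most $C\delta(\cD+\sigma\|g\|^2)$. Since $\sigma\nu\le\delta$, the second is at most $C\sqrt\delta\,\cD$. The third is at most $\frac\sigma2\|z\|^2+C\sigma\|g\|^2$.

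Now add \eqref{id1}, \eqref{id2}, \eqref{id3} and \eqref{id4}. The terms on the left that contain $\partial$ sum to $\mathfrak a(\partial x,x)$. By \eqref{sum3},
\[
\mathfrak a(\partial x,x)+\big(\tfrac14-C\sqrt\delta\big)\cD\le\langle F,\Phi\rangle+C\sigma\|g\|^2 ,
\]
which proves \eqref{lyap}.

For \eqref{jump}, let $\vartheta=\tau_{n+1}/\tau_n$, so that $|\vartheta-1|\le\delta k_n/\tau_n\le\delta^2$. At $t_n$ the values of $e,v,w,q$ do not change. The quantities $\tau,\sigma,\eps,z^{(j)},y-q$ are multiplied by $\vartheta,\vartheta,\vartheta^2,\vartheta^j,\vartheta^{-1}$ respectively. By \eqref{equiv} and \eqref{last},
\[
\cE_n-\cE_n^-\le C\delta\frac{k_n}{\tau_n}\cF_{n,s}\le C\delta k_n\cD_{n,s}\le C\delta\int_{I_n}\cD .
\]
This gives \eqref{jump} for small $\delta$.
\end{proof}

\begin{theorem}\label{thm:stokes}
For the Stokes equations, the uncapped method satisfies, for every $n$,
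\begin{multline*}
\|U_n\|^2+\eps_n\|P_n\|^2+\eps_n\|z_{n,s}\|^2+\int_0^{t_n}\big(\nu\|\nabla U\|^2+\sigma\|P\|^2\big)\\
\le C\Big(\|U_0\|^2+\eps_1\|P_0\|^2+\eps_1\|z_0\|^2+\nu^{-1}\int_0^{t_n}\|f\|_{-1}^2\Big).
\end{multline*}
The constant depends only on $s,M,\Omega,\beta$.
\end{theorem}

\begin{proof}
Take $(e,q)=(U,P)$, $F=f$ and $g=0$. By \eqref{equiv}, $\langle f,\Phi\rangle\le\frac1{10}\cD+C\nu^{-1}\|f\|_{-1}^2$. Proposition \ref{prop:lyap} and \eqref{RK1} give
\[
\cE_n+\tfrac1{20}\int_{I_n}\cD\le\cE_{n-1}+C\nu^{-1}\int_{I_n}\|f\|_{-1}^2 .
\]
Sum over the steps, and note that $w_0=U_0$ and $y_0=P_0$.
\end{proof}

\section{Analysis of the error}\label{sec:error}

Fix $\delta\le\delta_0$ and a grid on $[0,T]$. Recall that $m=\min\{s+1,2s-1\}$. Let $u\in C^m([0,T];X)\cap C^{m+1}([0,T];L^2)$ and $p\in C^{m+M}([0,T];Q)$ solve
\begin{equation}\label{NSX}
(u_t,\varphi)+b^*(u,u,\varphi)+\nu(\nabla u,\nabla\varphi)-(p,D\varphi)=\langle\tilde f,\varphi\rangle\quad(\varphi\in X),\qquad Du=0 .
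\end{equation}
For the full spaces this is \eqref{NS}. For finite element spaces it is the usual semidiscretization, so that only the time error is measured. We allow $\tilde f\ne f$ for use in Corollary \ref{cor:graded}.

Write $\|\cdot\|_n$ for the maximum of the $L^2$ norm over $[t_{n-1},t_n]$. Suppose that, for all $n$,
\begin{equation}\label{B}
\|\nabla u\|_n+k_n\|\nabla u_t\|_n+\sum_{j<M}\tau_n^j\|\partial_t^jp\|_n\le B .
\end{equation}
Define the local and total consistency errors by
\begin{align*}
\eta_n&=k_n^m\Big(\|\nabla\partial_t^mu\|_n+\|\partial_t^{m+1}u\|_n+\sum_{j=0}^M\tau_n^j\|\partial_t^{m+j}p\|_n\Big)\\
&\qquad+\tau_n^{M+1/2}\|\partial_t^Mp\|_n+\sup_{I_n}\|f-\tilde f\|_{-1},\\
\cR^2&=\|U_0-u(0)\|^2+\eps_1\|P_0-p(0)\|^2\\
&\qquad+\eps_1\sum_{j<M}\tau_1^{2j}\|\pi_0^{(j)}-\partial_t^jp(0)\|^2+\sum_nk_n\eta_n^2 .
\end{align*}

\subsection{The error estimate}

\begin{theorem}\label{thm:error}
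There are constants $c,C>0$, depending only on $s,M,\Omega,\beta,\delta,\nu,T,B$, with the following property. If
\begin{equation}\label{small}
\max_n\eps_n\le c,\qquad \cR^2\le c\min_n\eps_n^{3/4},
\end{equation}
then the cap is never active, and every solution of the method satisfies
\begin{multline*}
\max_{n\ge1}\Big(\|U_n-u(t_n)\|^2+\eps_n\|P_n-p(t_n)\|^2\Big)\\
+\int_0^T\Big(\|\nabla(U-u)\|^2+\sqrt\eps\,\|P-p\|^2\Big)\le C\cR^2 .
\end{multline*}
\end{theorem}

\begin{proof}
In this proof $C$ has the dependence stated in the theorem. We write $C_0$ for constants that depend only on $s,M,\Omega,\beta$.

\emph{Step 1: comparison functions.} For a smooth function $\psi$ of time, let $\cI\psi$ be the stage function with incoming value $\psi(t_{n-1})$ and
\[
(\partial\cI\psi)_{n,i}=\psi'(t_{n,i})+\Big[\frac{\psi(t_n)-\psi(t_{n-1})}{k_n}-\sum_j\omega_j\psi'(t_{n,j})\Big].
\]
By \eqref{last}, its outgoing value is $\psi(t_n)$. At the stages, $\|\cI\psi-\psi\|\le Ck_n\|\psi'\|_n$, and the bracket is bounded by $2\|\psi'\|_n$. The bracket vanishes for polynomials of degree at most $2s-1$. By collocation, $\cI\psi=\psi$ for polynomials of degree at most $s$. Taylor's theorem therefore gives
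\begin{equation}\label{interp}
\|\cI\psi-\psi\|\le Ck_n^m\|\partial_t^m\psi\|_n,\qquad \|\partial\cI\psi-\psi'\|\le Ck_n^m\|\partial_t^{m+1}\psi\|_n .
\end{equation}

Put $\tilde u=\cI u$. Then $D\tilde u=0$, and $\|\nabla\tilde u\|\le C$ by \eqref{B}. In this proof, let
\[
e=U-\tilde u,\qquad q=P-\cI p,\qquad z^{(j)}=\tau^j\big(\pi^{(j)}-\cI\partial_t^jp\big).
\]
As long as the cap is inactive, these satisfy \eqref{lin} with
\begin{gather*}
g^{(j)}=\tau^{j+1}\big(\cI\partial_t^{j+1}p-\partial\cI\partial_t^jp\big)\quad(j\le M-2),\qquad g^{(M-1)}=-\tau^M\partial\cI\partial_t^{M-1}p,\\
\langle F,\varphi\rangle=\langle r,\varphi\rangle-b^*(e,\tilde u,\varphi)-b^*(\tilde u,e,\varphi)-b^*(e,e,\varphi).
\end{gather*}
Here
\begin{multline*}
\langle r,\varphi\rangle=\langle f-\tilde f,\varphi\rangle+(u_t-\partial\tilde u,\varphi)+\nu(\nabla(u-\tilde u),\nabla\varphi)\\
-(p-\cI p,D\varphi)+b^*(u,u,\varphi)-b^*(\tilde u,\tilde u,\varphi).
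\end{multline*}
By \eqref{interp}, \eqref{tri} and $\sigma\le\min\{1,\tau\}$,
\begin{equation}\label{resid}
\|r\|_{-1}^2+\sigma\|g\|^2\le C\eta_n^2\quad\text{on }I_n .
\end{equation}
Define $v,w,y,\cE,\cD,\Phi$ from these errors as in Section \ref{sec:stab}. Then $\cE_0\le C\cR^2$.

We prove by induction that $\cE_n\le C_*\cR^2$. The constant $C_*$ is fixed in Step 4, and $c$ is chosen afterwards. Assume the bound up to index $n-1$, with the cap inactive in all earlier steps.

\emph{Step 2: the cap.} By \eqref{B}, \eqref{equiv} and \eqref{small},
\[
\big\|(\tau_n^j\pi^{(j)}_{n-1})_j\big\|\le B+C(\cE_{n-1}/\eps_n)^{1/2}\le\big(Bc^{1/8}+C\sqrt{C_*c}\big)\eps_n^{-1/8}.
\]
For small $c$, the cap is therefore inactive in step $n$.

\emph{Step 3: a rough bound inside the step.} The cubic term vanishes when the test function is $e$. By \eqref{tri} and \eqref{resid},
\[
\langle F,e\rangle\le\tfrac\nu2\|\nabla e\|^2+C\|e\|^2+C\eta_n^2 .
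\]
Thus \eqref{id1} and \eqref{RK2} give
\begin{multline*}
\max_{I_n}\|e\|^2+\int_{I_n}\big(\nu\|\nabla e\|^2+\sigma\|q\|^2\big)\\
\le C\big(\cE_{n-1}+k_n\eta_n^2\big)+Ck_n\max_{I_n}\|e\|^2+C_0\int_{I_n}\sigma\|z\|^2 .
\end{multline*}
By Lemma \ref{lem:filter}, the last integral is at most $C(\cE_{n-1}+k_n\eta_n^2)+C_0\delta^2\int_{I_n}\sigma\|q\|^2$. Since $\delta$ and $k_n\le\sqrt c$ are small, the left side is at most $C(\cE_{n-1}+k_n\eta_n^2)$. Applying Lemma \ref{lem:filter} to $\nabla v$ and to $z$, we obtain
\begin{equation}\label{Lambda}
\Lambda:=\max_{I_n}\big(\tau\|\nabla v\|^2+\eps\|z\|^2\big)\le C\big(\cE_{n-1}+k_n\eta_n^2\big)\le C(C_*+1)\,c\,\eps_n^{3/4}.
\end{equation}

\emph{Step 4: the Lyapunov estimate.} By skew symmetry and $e=v+w$,
\[
b^*(e,e,\Phi)=b^*(e,v,w)-\sigma b^*(e,e,R\zeta).
\]
Use \eqref{tri} together with $\|\nabla v\|^2\le\Lambda/\tau$, $\|w\|^2\le\tau\cD$ and $\sigma\|z\|\le\Lambda^{1/2}$. This gives
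\[
|b^*(e,e,\Phi)|\le C\Lambda^{1/2}(\tau^{-1/4}+1)\cD\le C\Lambda^{1/2}\eps_n^{-1/8}\cD\le\tfrac1{20}\cD,
\]
where the last inequality holds for small $c$ by \eqref{Lambda}. By \eqref{tri} and \eqref{equiv}, the other terms of $\langle F,\Phi\rangle$ are bounded by
\[
C\eta_n\cD^{1/2}+C\cE^{1/4}\cD^{3/4}\le\tfrac1{20}\cD+C\cE+C\eta_n^2 .
\]
So \eqref{lyap} becomes
\[
\mathfrak a(\partial x,x)+\tfrac1{10}\cD\le C\cE+C\eta_n^2 ,
\]
with $C$ independent of $C_*$ and $c$. Since $k_n$ is small, \eqref{RK2} gives $\max_{I_n}\cE\le C(\cE_{n-1}+k_n\eta_n^2)$. Then \eqref{RK1} and \eqref{jump} give
\[
\cE_n+\tfrac1{20}\int_{I_n}\cD\le(1+Ck_n)\cE_{n-1}+Ck_n\eta_n^2 .
\]
The same inequality holds for all earlier steps. By the discrete Gronwall lemma,
\[
\cE_n+\tfrac1{20}\int_0^{t_n}\cD\le C\exp(CT)\,\cR^2 .
\]
Taking $C_*=C\exp(CT)$ closes the induction. The theorem now follows from \eqref{equiv}, \eqref{interp} and the exactness of $\cI$ at the nodes.
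\end{proof}

\begin{corollary}[Arbitrary grids]\label{cor:any}
Let $M\ge2m$ and $\tilde f=f$, and use exact starting values. Take any grid, put $k=\max k_n$, and let $\eps_n$ satisfy \eqref{adm} with $k^{2m}\le\eps_n\le k$. For all sufficiently small $k$,
\[
\max_n\|U_n-u(t_n)\|^2+\int_0^T\|\nabla(U-u)\|^2\le C\sum_nk_n\big(k_n^{2m}+\eps_n^{2m+1/2}\big)\le Ck^{2m}.
\]
If $\eps_n=k$, the grad-div matrix is bounded and $\|P-p\|_{L^2(0,T;L^2)}\le Ck^{m-1/4}$. Neither $C$ nor the threshold for $k$ depends on the grid.
\end{corollary}

\begin{proof}
We have $\eta_n^2\le C(k_n^{2m}+\eps_n^{2m+1/2})$. Hence $\cR^2\le Ck^{2m}$, whereas $\min\eps_n^{3/4}\ge k^{3m/2}$. So \eqref{small} holds for small $k$.
\end{proof}

\subsection{Starting without pressure data}

Corollary \ref{cor:any} has two practical drawbacks. It needs time derivatives of the initial pressure. It also assumes smoothness up to $t=0$, which requires nonlocal compatibility conditions on the data \cite{HR}. Without those conditions, the regularity theory in \cite{HR} gives weighted bounds of the form
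\begin{equation}\label{weighted}
t^j\big(\|\nabla\partial_t^ju\|+\|\partial_t^{j+1}u\|+\|\partial_t^jp\|\big)\le B_0,\qquad 0\le j\le m+M .
\end{equation}
Varying $\eps$ removes both drawbacks.

\begin{corollary}[Graded grids]\label{cor:graded}
Let $s\ge2$ and $M\ge2m$, and let $f$ be Lipschitz in time with values in $H^{-1}$. Let $(u,p)$ solve \eqref{NSX} with $\tilde f=f$ and satisfy \eqref{weighted} on $(0,T']$, for some $T'>T$. Start from
\[
U_0=u(0),\qquad P_0=0,\qquad \pi_0=0 .
\]
For a small $k>0$, put $\alpha=2m+1$, $t_*=(\sqrt k/\delta^2)^\alpha$ and $\theta_n=t_{n-1}+t_*$. Take any grid and parameters with
\[
k_n\le k\,\theta_n^{1-1/\alpha},\qquad \sqrt{\eps_n}=\sqrt k\,\theta_n^{1-1/\alpha}.
\]
Then \eqref{adm} holds, $k_n^2/\eps_n\le k$, and
\[
\max_n\|U_n-u(t_n)\|\le Ck^m .
\]
For each fixed $T_0\in(0,T)$, also
\[
\|\nabla(U-u)\|_{L^2(T_0,T;L^2)}+k^{1/4}\|P-p\|_{L^2(T_0,T;L^2)}\le Ck^m .
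\]
\end{corollary}

\begin{proof}
For $\theta\ge t_*$, the derivative of $\sqrt k\,\theta^{1-1/\alpha}$ is at most $\sqrt k\,t_*^{-1/\alpha}=\delta^2$. Also $k_n\le\sqrt k\sqrt{\eps_n}$. This proves the first two claims. Furthermore,
\[
k_n/\theta_n\le k\theta_n^{-1/\alpha}\le1,\qquad \tau_n/\theta_n=\delta^{-1}\sqrt k\,\theta_n^{-1/\alpha}\le\delta .
\]

Apply Theorem \ref{thm:error} to the shifted solution $(u,p)(\cdot+t_*)$, for which $\tilde f=f(\cdot+t_*)$. By \eqref{weighted}, condition \eqref{B} holds uniformly in $k$, and
\[
\eta_n^2\le C\Big[(k_n/\theta_n)^{2m}+\theta_n(\tau_n/\theta_n)^{4m+1}+t_*^2\Big]\le Ck^{2m}\theta_n^{-2m/\alpha}+Ct_*^2 .
\]
Since $2m<\alpha$ and $\theta_{n+1}\le2\theta_n$, the sum $\sum k_n\theta_n^{-2m/\alpha}$ is bounded. The initial terms of $\cR^2$ are at most $C(t_*^2+\eps_1)$. Finally, $\min\eps_n=\eps_1=\delta^4t_*^2$ is a fixed multiple of $k^{2m+1}$.

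It follows that $\cR^2\le Ck^{2m}$. Condition \eqref{small} holds for small $k$, because $2m>\frac34(2m+1)$. Undoing the shift changes $u$ by $O(t_*)=O(k^{m+1/2})$ in $L^2$. Away from $t=0$, it changes $\nabla u$ and $p$ by $O(t_*)$ as well, and there $\eps_n\ge k/C$.
\end{proof}

Taking the largest allowed steps gives $O(1/k)$ steps in total. By Remark \ref{rem:cond}, the condition number is $O(1+kh^{-2})$ in every one of them, including the first.

\section{Convergence to the NSE}\label{sec:weak}

We now drop all smoothness assumptions. Take $X=H_0^1(\Omega)^d$ and $Q=L^2_0(\Omega)$. Let $\mathcal V$ be the space of smooth, compactly supported, divergence-free fields. Let $H$ and $V$ be its closures in $L^2$ and $H^1_0$.

Consider the capped method with $U_0=u_0\in H$, $P_0=0$ and $\pi_0=0$. Take any sequence of grids on $[0,T]$ and parameters satisfying \eqref{adm} with $\max_n\eps_n\to0$. By Theorem \ref{thm:energy} and \eqref{zbound},
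\begin{equation}\label{unif}
\sup_{(0,T]}\|U\|^2+\int_0^T\big(\|\nabla U\|^2+\sigma\|P\|^2+\sigma\|z\|^2\big)\le C
\end{equation}
uniformly along the sequence.

\subsection{Decay of the gradient part}

Sound cannot disperse in a bounded domain. The damping term in \eqref{unif} takes the place of dispersion.

\begin{lemma}\label{lem:div}
For each $\phi\in L^2(\Omega)$, $(\nabla\cdot U,\phi)\to0$ in $L^2(0,T)$.
\end{lemma}

\begin{proof}
By \eqref{unif} and density, we may assume $\phi\in C_0^\infty(\Omega)$. Define $v,w,y$ by \eqref{aux} with $(e,q)=(U,P)$. Then
\[
(\nabla\cdot U,\phi)=\sigma(y-P,\phi)-\chi,\qquad \chi:=(w,\nabla\phi).
\]

Identity \eqref{id3} holds with $g=0$, and gives $\eps(\partial y,y)+\frac\sigma2\|y\|^2\le\sigma\|z\|^2$. The cap does not act on $y$. As in the proof of \eqref{jump}, the change of parameters at $t_n$ raises $\eps\|y\|^2$ by at most $C_0\delta\int_{I_n}\sigma(\|y\|^2+\|P\|^2)$. Sum \eqref{RK1} over the steps, absorb the small term, and use \eqref{unif}. This gives $\int_0^T\sigma\|y\|^2\le C$. Hence
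\[
\int_0^T\sigma^2\|y-P\|^2\le C\max_n\sigma_n\to0 .
\]

Next, $\tau\partial\chi+\chi=\tau(\partial U,\nabla\phi)$. Multiply by $\chi$ and sum \eqref{RK1}. The change of $\tau$ at $t_n$ contributes at most $\delta k_n\chi_n^2\le C_0\delta\int_{I_n}\chi^2$, which is absorbed. The momentum equation and \eqref{unif} give $|(\partial U,\nabla\phi)|\le C_\phi(1+\|\nabla U\|+\|P\|)$. Since $\tau^2=\tau\sigma/\delta^2$, we obtain
\[
\int_0^T\chi^2\le C_\phi\Big(\tau_1+\int_0^T\tau^2\big(1+\|\nabla U\|^2+\|P\|^2\big)\Big)\le C_\phi\max_n\tau_n ,
\]
and this tends to zero.
\end{proof}

\subsection{Convergence theorem}

\begin{theorem}\label{thm:weak}
Along a subsequence, $U\to u$ strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H_0^1)$. The limit is a Leray-Hopf solution of \eqref{NS}. That is, $u\in L^2(0,T;V)$ is weakly continuous in $H$, and for all $t\in[0,T]$ and $\varphi\in\mathcal V$,
\begin{gather}
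(u(t),\varphi)+\int_0^t\big[\nu(\nabla u,\nabla\varphi)+((u\cdot\nabla)u,\varphi)\big]=(u_0,\varphi)+\int_0^t\langle f,\varphi\rangle,\label{weakform}\\
\frac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\frac12\|u_0\|^2+\int_0^t\langle f,u\rangle .\label{LH}
\end{gather}
\end{theorem}

\begin{proof}
By \eqref{unif}, a subsequence converges weakly in $L^2(0,T;H^1_0)$ and weakly-$*$ in $L^\infty(0,T;L^2)$. By Lemma \ref{lem:div}, the limit $u$ lies in $L^2(0,T;V)$.

For $\varphi\in\mathcal V$ the pressure term vanishes, so $(\partial U,\varphi)$ is bounded in $L^2(0,T)$. The functions $(u_0,\varphi)+\int_0^t(\partial U,\varphi)$ are therefore equicontinuous. By \eqref{RK} and \eqref{last}, they differ from $(U(t),\varphi)$ by at most $C_\varphi\max_n\sqrt{k_n}$. The Arzel\`a-Ascoli theorem and density show that $u$ has a weakly continuous representative, and that $(U,\varphi)\to(u,\varphi)$ uniformly in $t$ for each $\varphi\in H$.

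Every $\psi\in L^2(\Omega)^d$ has the form $\varphi+\nabla\phi$ with $\varphi\in H$ and $\phi\in H^1$. So by Lemma \ref{lem:div}, $(U-u,\psi)\to0$ in $L^2(0,T)$. Expand $U-u$ in eigenfunctions of the Dirichlet Laplacian. Each coefficient tends to zero in $L^2(0,T)$, and the tails are uniformly small by the gradient bound. This proves strong convergence.

Now integrate the momentum equation over $(0,t)$ and pass to the limit. The nonlinear term converges because $U$ converges strongly and $\nabla U$ weakly. This gives \eqref{weakform}. For \eqref{LH}, sum \eqref{energy} up to the step containing $t$ and use weak lower semicontinuity. The extra term is at most $T\max_n\eps_n^{1/4}$, which tends to zero.
\end{proof}

\section{Conclusions and future prospects}

For pressure laws of the form \eqref{law} with bounded grad-div coefficient, first order accuracy is the price of stability on domains of every size. On a bounded domain, a pressure memory of length comparable to $\sqrt\eps$ removes this limit, at the cost of two scalar fields per order. Theorem \ref{thm:barrier} shows that this rate cannot be improved. The resulting methods keep the algebraic pressure update and the conditioning of the classical method, and they are stable and convergent on arbitrary time grids.

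Several questions remain. We have not optimized $\delta_0$ and we report no computations, so practical values of $\delta$ and $M$ are still to be determined. Our pressure estimate is a quarter of an order below the velocity estimate, and we do not know whether this loss is real. The linear stability bound is uniform in $\nu$, but the nonlinear error constant is not. It is also open whether the uncapped method is unconditionally stable for the NSE.

\end{document}
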